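\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{takeaway}{Takeaway}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathfrak M}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\RQ}{\ensuremath{\mathbf{RQ}}}
\newcommand{\RQC}{\ensuremath{\mathbf{RQC}}}
\newcommand{\adom}{\mathbf{ADom}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}

\title{Why does fitting by queries force quantifier collapse?\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikt and Mansutti showed that a structure has restricted quantifier collapse
exactly when, for each formula with one parameter variable, a first-order query
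over the sample decides whether the sample can be fitted. They also showed that
approximate fitting is then in polynomial time. Their argument relies on uniform
definability of types over finite sets and on a lower bound for constant-depth
circuits. We prove both theorems in full without either tool. The main step is a
pigeonhole argument, adapted from Chen, Cheng and Tang, that covers a concept
class by definable pieces of smaller VC dimension. The only results we quote are
the finite Ramsey theorem and the first-order indistinguishability of long finite
linear orders.
\end{abstract}

\section{Introduction}

A formula $\phi(\vec x;\vec y)$ over an infinite structure describes a family of
classifiers, one for each value of the parameters $\vec y$. The fitting problem
asks whether one of them agrees with a given finite list of labelled examples.
The question quantifies over infinitely many parameters, but it can often be
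answered by a query that quantifies only over the examples.

\begin{example}[Points]\label{ex:points}
Over an infinite set, let $\phi(x;y)$ be $x=y$, so that each classifier accepts a
single point. Disjoint finite sets $P$ and $N$ of positive and negative examples
can be fitted exactly when $\forall u\in P\ \forall v\in P\ (u=v)$.
\end{example}

A formula that admits such a query is said to have \emph{\RQ{} fitting}.
\emph{Restricted quantifier collapse} (\RQC) appears to ask for much more: that
quantification over the infinite structure can be removed in this way from
\emph{every} first-order statement about finite relations. The central theorem of
Benedikt and Mansutti \cite[Theorem~2]{BM} is that \RQ{} fitting for formulas with
one parameter variable already gives \RQC.

The difficulty is to describe, with boundedly many elements of a finite set, how
an arbitrary parameter labels that set. Listing a few labelled examples does not
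work. In Example~\ref{ex:points}, the all-negative labelling of a finite set is not
determined by its restriction to any proper subset. In \cite{BM} the descriptions
come from a theorem of Chernikov and Simon \cite{CS}, uniform definability of
types over finite sets (UDTFS).

\paragraph{Summary of Main Contributions.}
We show that the fitting hypothesis supplies the descriptions itself. Call the set
of parameters consistent with $k$ labelled examples a \emph{cell}. Its \emph{core}
is what is left after deleting every cell strictly contained in it. The proof rests
on three observations.
\begin{itemize}
\item Every parameter lies in a core: take a minimal cell containing it.
\item If the VC dimension is $d\geq1$ and $k=d2^d$, then every core has VC
dimension less than $d$.
\item Whether a core is nonempty, or meets a given cell, is again a fitting problem.
\end{itemize}
By the third observation we can repeat the construction inside each core, using
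only queries over the finite set. After $d$ rounds the dimension is zero, so each
piece determines one labelling. This gives the collapse theorem. Running through
the pieces also gives polynomial-time approximate fitting \cite[Theorem~1]{BM}.

\paragraph{Organization.}
Section~\ref{sec:related} gives the sources of the ideas we use, and
Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:main} proves the
collapse theorem and Section~\ref{sec:approx} derives the algorithm.
Section~\ref{sec:discussion} compares the old and new proofs.

\section{Related work}\label{sec:related}

Both theorems of this paper are due to Benedikt and Mansutti \cite{BM}. We keep
their overall plan: first bound the VC dimension, then replace a quantified
parameter by a description of its labelling. Benedikt and Hrushovski
\cite[Section~6]{BH} had followed the same plan, also through UDTFS, to lift
collapse from unary signatures to arbitrary ones. That \RQC{} bounds VC dimension
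appears in \cite{BLSS}. Our Lemma~\ref{lem:vc} uses the standard method of reducing
restricted formulas to pure order by Ramsey's theorem (see \cite{BL}); a related
argument based on modular counting is in \cite[Section~6]{BH}.

The proof of UDTFS in \cite{CS} combines honest definitions with Matou\v{s}ek's
$(p,q)$-theorem \cite{Mat}. Eshel and Kaplan \cite{EK} gave a combinatorial proof,
and using it in \cite{BM} is the simplest earlier route to the collapse theorem
that we know of. Their proof starts from the result of Chen, Cheng and Tang
\cite{CCT} that \emph{some} concept of a finite class is determined by a number of
examples bounded in terms of the VC dimension. To reach \emph{every} concept it
takes majority votes, following Moran and Yehudayoff \cite{MY}. This needs the
minimax theorem and two applications of the $\varepsilon$-approximation theorem.
The recent compression schemes of Cai et al.\ \cite{Cai} and Chernikov \cite{Che}
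also use minimax. The latter proceeds, as we do, by a descent on VC dimension.

The exchange argument in our Lemma~\ref{lem:core} is that of \cite[Lemma~4]{CCT},
where it is applied to a smallest nonempty cell. Bays, Kaplan and Simon \cite{BKS}
adapted it to the study of compressible types. What we add is that the argument
applies to the core of \emph{every} cell, and that \RQ{} fitting lets us iterate
the passage to cores definably. Since the cores cover the class, no majority vote
is needed.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\M$ is an infinite structure with domain $M$ and signature $L$.

\subsection{Concept classes and fitting problems}

A \emph{partitioned formula} is an $L$-formula $\phi(\vec x;\vec y)$ whose free
variables are divided into \emph{object variables} $\vec x$ and \emph{parameter
variables} $\vec y$. Each $\vec b\in M^{|\vec y|}$ gives a \emph{concept}
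$h_{\vec b}\colon M^{|\vec x|}\to\{0,1\}$, where $h_{\vec b}(\vec a)=1$ means
$\M\models\phi(\vec a;\vec b)$. A finite set of tuples is \emph{shattered} if each
of its $\{0,1\}$-labellings extends to a concept. The \emph{VC dimension} of $\phi$
is the supremum of the sizes of shattered sets.

\begin{definition}[Fitting]
A \emph{sample} is a list $(\vec s_1,t_1),\dots,(\vec s_n,t_n)$ of distinct tuples
$\vec s_i\in M^{|\vec x|}$ with labels $t_i\in\{0,1\}$. The tuples labelled $1$ are
its \emph{positive examples}, and the others its \emph{negative examples}. The
\emph{approximate fitting problem} for $\phi$ takes a sample and a tolerance
$\epsilon\geq0$, and asks whether
$\sum_i|h_{\vec b}(\vec s_i)-t_i|\leq\epsilon$ for some $\vec b$. A sample is
\emph{$\phi$-fittable} if this holds with $\epsilon=0$.
\end{definition}

\subsection{Restricted quantifiers}

Let $V$ be a finite relational signature disjoint from $L$. An \emph{embedded
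finite model} interprets each symbol of $V$ as a finite relation on $M$. Its
\emph{active domain} $\adom$ is the set of elements occurring in these relations.
Two formulas over $L\cup V$ are \emph{equivalent} if they agree in all embedded
finite models, for all values in $M$ of their free variables.

\begin{definition}[\RQ{} formulas]
The \emph{\RQ{} formulas} are generated from arbitrary first-order $L$-formulas by
Boolean connectives and \emph{restricted quantifiers} $\exists\vec u\in T\ \psi$.
Here $T\in V$, the variables $\vec u$ are distinct, and the meaning is
$\exists\vec u\,(T(\vec u)\wedge\psi)$.
\end{definition}

An atom $T(\vec t\,)$ is equivalent to $\exists\vec u\in T\ (\vec u=\vec t\,)$. In the
same way, equalities express the guards with free variables that \cite{BM} allows,
so the two definitions agree. A quantifier $\exists u\in\adom$ abbreviates a finite
disjunction of restricted quantifiers, one for each position of each relation.
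We write $\vec u\in\adom$ when all entries of $\vec u$ lie in $\adom$; this always
holds for the empty tuple. Bound variables are tacitly renamed to avoid clashes.

\begin{definition}[\RQ{} fitting and \RQC]
A formula $\phi(\vec x;\vec y)$ has \emph{\RQ{} fitting} if some \RQ{} sentence over
two $|\vec x|$-ary relations $P,N$ holds for exactly the $\phi$-fittable samples,
when $P$ and $N$ are interpreted as the positive and negative examples. The
structure $\M$ has \RQ{} fitting if all its partitioned formulas do. It is
\emph{\RQC} if, for every $V$, each first-order formula over $L\cup V$ is equivalent
to an \RQ{} formula.
\end{definition}

\subsection{Two textbook facts}

\begin{fact}[Ramsey \cite{Ram}]\label{fact:ramsey}
Let $r,c,m\geq1$. If the $r$-element subsets of a large enough finite set are
coloured with $c$ colours, then some $m$-element subset has all its $r$-element
subsets of one colour.
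\end{fact}

\begin{fact}[{\cite[Theorem~3.6]{Lib}}]\label{fact:orders}
Two finite linear orders, each with at least $2^q$ elements, satisfy the same
first-order sentences of quantifier rank at most $q$.
\end{fact}

\section{From RQ fitting to collapse}\label{sec:main}

\begin{takeaway}
\RQ{} fitting bounds the VC dimension. It then lets us cut the parameter space into
definable pieces of lower and lower dimension, until each piece behaves like a
single parameter.
\end{takeaway}

\begin{theorem}[{\cite[Theorem~2]{BM}}]\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\M$ has \RQ{} fitting.
\item[\textup{(b)}] Every formula $\phi(\vec x;y)$ with one parameter variable has
\RQ{} fitting.
\item[\textup{(c)}] $\M$ is \RQC.
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:vc} and~\ref{sec:define} we fix a tuple of variables $\vec y$
and assume:
\begin{equation}\tag{$*$}\label{hyp}
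\text{every partitioned formula with parameter variables $\vec y$ has \RQ{} fitting.}
\end{equation}
For Theorem~\ref{thm:main} the tuple is a single variable. Longer tuples are used
in Section~\ref{sec:approx}.

\subsection{Bounding the dimension}\label{sec:vc}

\begin{lemma}\label{lem:vc}
Under \eqref{hyp}, every formula $\phi(\vec x;\vec y)$ has finite VC dimension.
\end{lemma}

\begin{proof}
Let $\chi$ be an \RQ{} fitting sentence for
\[
\gamma(\vec x,\vec x';\vec y)\;:=\;
\phi(\vec x;\vec y)\leftrightarrow\neg\phi(\vec x';\vec y).
\]
Given distinct tuples $\vec a_1,\dots,\vec a_n$ forming a set shattered by $\phi$,
take the sample with no negative examples and with positive examples
$(\vec a_1,\vec a_2),\dots,(\vec a_{n-1},\vec a_n),(\vec a_n,\vec a_1)$. It is
$\gamma$-fittable exactly when this cycle is $2$-colourable. So $\chi$ holds for it
exactly when $n$ is even.

Evaluate $\chi$ on the indices instead of the tuples. An existential quantifier
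over $N$ gives $\false$, and one over $P$ chooses an index together with its cyclic
successor. This turns $\chi$ into a fixed first-order sentence $\chi'$ about
$([1..n],<)$ with finitely many additional atoms
$\alpha(\vec a_{i_1},\dots,\vec a_{i_r})$, where each $\alpha$ is an $L$-formula.
Adding dummy arguments, we take the same $r\geq1$ for all of them. Let $q$ be the
quantifier rank of $\chi'$, counting only quantifiers over indices, and put $n=2^q$.

Suppose that $\phi$ shatters arbitrarily large sets, and enumerate a large one.
Colour each set of positions $j_1<\dots<j_r$ by the truth values of all
$\alpha(\vec a_{j_{f(1)}},\dots,\vec a_{j_{f(r)}})$ with $f\colon[1..r]\to[1..r]$.
By Fact~\ref{fact:ramsey} there is a monochromatic subsequence of length $n+1+r$.
Call its first $n+1$ terms $\vec a_1,\dots,\vec a_{n+1}$. Any set of at most $r$ of
these can be padded to size $r$ with later terms. Hence the truth of
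$\alpha(\vec a_{i_1},\dots,\vec a_{i_r})$ depends only on the order and equalities
among $i_1,\dots,i_r\in[1..n+1]$.

Replace each additional atom of $\chi'$ by the corresponding quantifier-free order
formula. The resulting sentence has quantifier rank at most $q$ and distinguishes
the linear orders of sizes $n$ and $n+1$. This contradicts Fact~\ref{fact:orders}.
\end{proof}

\subsection{Lowering the dimension}\label{sec:core}

This step is purely combinatorial. Let $\F$ be a finite family of subsets of a set
$U$ that contains $U$ and is closed under complement. In our application $U$ is the
parameter space, and a member of $\F$ is the set of parameters consistent with one
labelled example.

A list $F_1,\dots,F_d\in\F$ has $2^d$ \emph{regions} $F_1'\cap\dots\cap F_d'$, where
each $F_i'$ is $F_i$ or its complement. A set $Y\subseteq U$ \emph{shatters} the
list if it meets every region. It has \emph{dimension at most $d$} if it shatters no
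list of length $d+1$. Thus dimension at most $0$ means that each member of $\F$
contains $Y$ or is disjoint from it.

\begin{definition}[Cells and cores]
A \emph{$k$-cell} of $Y$ is a set $Y\cap G_1\cap\dots\cap G_k$ with
$G_1,\dots,G_k\in\F$, not necessarily distinct. The \emph{core} of a $k$-cell $D$
consists of the points of $D$ that lie in no $k$-cell $D'\subsetneq D$ of $Y$.
\end{definition}

\begin{example}[Points, revisited]
Let $S\subseteq M$ be finite, and let $\F$ consist of $M$, the singletons $\{s\}$
with $s\in S$, and their complements. For distinct $a,b\in S$, the nonempty
$2$-cells strictly contained in $M\setminus\{a,b\}$ are the singletons from
$S\setminus\{a,b\}$. So the core of $M\setminus\{a,b\}$ is $M\setminus S$. Two
elements thus describe the all-negative labelling in Example~\ref{ex:points}.
\end{example}

\begin{lemma}\label{lem:core}
Let $Y$ have dimension at most $d$, where $d\geq1$, and put $k=d2^d$. The cores of
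the $k$-cells of $Y$ cover $Y$, and each has dimension at most $d-1$.
\end{lemma}

\begin{proof}
There are finitely many $k$-cells, and $Y$ is one of them. Given a point of $Y$,
choose a $k$-cell that is inclusion-minimal among those containing it. The point
lies in the core of that cell.

Suppose that the core $C$ of $D=Y\cap G_1\cap\dots\cap G_k$ shatters
$F_1,\dots,F_d$. For each $i\leq k$, the set $Y$ does not shatter
$F_1,\dots,F_d,G_i$. So $Y$ misses $B\cap G_i$ or $B\setminus G_i$ for some region
$B$ of $F_1,\dots,F_d$. It cannot miss $B\cap G_i$, because $C\subseteq Y\cap G_i$
meets $B$. Hence $Y\cap B\subseteq G_i$.

There are $d2^d$ indices and $2^d$ regions, so one region $B$ serves $d$ of the
indices, say $1,\dots,d$. Then
\[
D\cap B\;=\;Y\cap B\cap G_{d+1}\cap\dots\cap G_k .
\]
This is a $k$-cell, since $B$ is an intersection of $d$ members of $\F$. It is
strictly contained in $D$, since $C$ meets a region disjoint from $B$. But it also
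meets $C$, which contradicts the definition of the core.
\end{proof}

\subsection{Defining the pieces}\label{sec:define}

Cores will be defined by formulas of the following shape.

\begin{definition}[Constraints]
A \emph{constraint} $\kappa(\vec w;\vec y)$ is a finite conjunction of formulas
\[
\forall\vec u\in\adom\ \big(\rho(\vec u,\vec w)\to\gamma(\vec u,\vec w;\vec y)\big),
\]
where $\gamma$ is an $L$-formula and $\rho$ is an \RQ{} formula in which no variable
of $\vec y$ is free. The tuple $\vec u$ may be empty, so every $L$-formula counts as
a constraint.
\end{definition}

\begin{lemma}\label{lem:constraint}
Under \eqref{hyp}, if $\kappa$ is a constraint then $\exists\vec y\,\kappa$ is
equivalent to an \RQ{} formula.
\end{lemma}

\begin{proof}
Suppose first that $\kappa$ has a single conjunct, as displayed above. If $\vec u$
is empty, take $\rho\to\exists\vec y\,\gamma$. Otherwise, for a given value of
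$\vec w$, the formula $\exists\vec y\,\kappa$ says that the sample
\[
P=\{(\vec u,\vec w):\vec u\in\adom\text{ and }\rho(\vec u,\vec w)\},
\qquad N=\emptyset
\]
is $\gamma$-fittable. In an \RQ{} fitting sentence for $\gamma$, replace each
subformula $\exists\vec v\in N\ \psi$ by $\false$, and each subformula
$\exists(\vec v,\vec v')\in P\ \psi(\vec v,\vec v')$ by
$\exists\vec v\in\adom\ (\rho(\vec v,\vec w)\wedge\psi(\vec v,\vec w))$.
This gives the required formula.

Now let $\kappa$ have $m$ conjuncts, with data $\vec u_i,\rho_i,\gamma_i$ and
disjoint tuples $\vec u_i$. For $I\subseteq[1..m]$ put
\[
\kappa_I\;:=\;\forall(\vec u_i)_{i\in I}\in\adom\
\Big(\bigwedge_{i\in I}\rho_i\to\bigwedge_{i\in I}\gamma_i\Big).
\]
Each $\kappa_I$ follows from $\kappa$. Conversely, fix an embedded finite model and
a value of $\vec w$, and let $I$ be the set of $i$ for which
$\exists\vec u_i\in\adom\ \rho_i$ holds. This $I$ does not depend on $\vec y$, and
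$\kappa_I$ implies $\kappa$. So $\exists\vec y\,\kappa$ is equivalent to
$\bigwedge_I\exists\vec y\,\kappa_I$, and the first case applies to each $\kappa_I$.
\end{proof}

In the next statement, all formulas may share a further tuple $\vec z$ of free
variables, which we do not display. Given an embedded finite model and a value of
$\vec z$ in $M$, the \emph{instances} of a formula $\alpha(\vec x;\vec y)$ are the
finitely many sets
\[
[\alpha(\vec a)]\;:=\;\{\vec b\in M^{|\vec y|}:\alpha(\vec a;\vec b)\text{ holds}\},
\qquad\vec a\in\adom .
\]
The instances of a set of formulas are those of its members. The tuple $\vec x$ may
vary from one member to another, and may be empty.

\begin{proposition}\label{prop:cover}
Assume \eqref{hyp}, and let $\Delta$ be a finite set of $L$-formulas
$\phi(\vec x;\vec y)$. There is a finite set $\K$ of constraints
$\kappa(\vec p;\vec y)$ such that, for every embedded finite model and every value
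of $\vec z$:
\begin{enumerate}
\item[\textup{(i)}] the instances of $\K$ cover $M^{|\vec y|}$;
\item[\textup{(ii)}] each instance of $\K$ is contained in or disjoint from each
instance of $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Add to $\Delta$ the formula $\true$, with $\vec x$ empty, and then the negations of
all members. We use Section~\ref{sec:core} with $U=M^{|\vec y|}$ and with $\F$ the
family of instances of $\Delta$. Let $d_0$ be the sum of the VC dimensions of the
members of $\Delta$, counting $\vec z$ among their object variables. It is finite by
Lemma~\ref{lem:vc}. In a list shattered by $U$, the number of instances of any one
formula is at most the VC dimension of that formula. So $U$ has dimension at most
$d_0$.

For $d=d_0,\dots,0$ we build a finite set $\K_d$ of constraints whose instances
always cover $U$ and have dimension at most $d$. Then $\K=\K_0$ is as required.
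Start with $\K_{d_0}=\{\true\}$.

Suppose that $\K_d$ is given, with $d\geq1$, and put $k=d2^d$. Let $\Lambda$ be the
finite set of conjunctions of $k$ members of $\Delta$, allowing repetition, with
their tuples $\vec x$ renamed apart. For $\kappa\in\K_d$ and $\vec p\in\adom$, the
$k$-cells of $Y=[\kappa(\vec p)]$ are exactly the sets $Y\cap[\lambda(\vec q)]$ with
$\lambda\in\Lambda$ and $\vec q\in\adom$. For $\lambda,\mu\in\Lambda$, the strict
inclusion $Y\cap[\mu(\vec u)]\subsetneq Y\cap[\lambda(\vec q)]$ is expressed by
\begin{align*}
&\neg\exists\vec y\,\big(\kappa(\vec p;\vec y)\wedge\mu(\vec u;\vec y)
   \wedge\neg\lambda(\vec q;\vec y)\big)\\
{}\wedge{}\ &\phantom{\neg}\exists\vec y\,\big(\kappa(\vec p;\vec y)
   \wedge\lambda(\vec q;\vec y)\wedge\neg\mu(\vec u;\vec y)\big).
\end{align*}
By Lemma~\ref{lem:constraint}, this is equivalent to an \RQ{} formula
$\rho_{\kappa\lambda\mu}(\vec u,\vec p,\vec q)$. The core of
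$Y\cap[\lambda(\vec q)]$ is therefore defined by
\[
\kappa(\vec p;\vec y)\ \wedge\ \lambda(\vec q;\vec y)\ \wedge\
\bigwedge_{\mu\in\Lambda}\forall\vec u\in\adom\
\big(\rho_{\kappa\lambda\mu}(\vec u,\vec p,\vec q)\to\neg\mu(\vec u;\vec y)\big),
\]
which is again a constraint. Let $\K_{d-1}$ consist of these constraints, for all
$\kappa\in\K_d$ and $\lambda\in\Lambda$. By Lemma~\ref{lem:core}, its instances
cover $U$ and have dimension at most $d-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For (c)$\Rightarrow$(a), apply \RQC{} to the sentence
$\exists\vec y\,\big((\forall\vec x\in P\ \phi)\wedge(\forall\vec x\in N\ \neg\phi)\big)$.
The implication (a)$\Rightarrow$(b) is immediate.

Assume (b), which is \eqref{hyp} for a single variable $y$. Up to equivalence, the
\RQ{} formulas include all atomic formulas and are closed under Boolean connectives.
So it suffices to find an \RQ{} equivalent of $\exists y\,\theta(y,\vec z)$ when
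$\theta$ is \RQ. As before, we do not display $\vec z$.

Let $\Delta$ be the set of $L$-formulas from which $\theta$ is built. Each has the
form $\phi(\vec x;y)$, where the variables $\vec x$ are bound by restricted
quantifiers of $\theta$ and so take their values in $\adom$. Take $\K$ from
Proposition~\ref{prop:cover}. For $\kappa\in\K$, obtain $\theta_\kappa(\vec p)$ from
$\theta$ by replacing each $\phi(\vec x;y)$ with
\[
\exists y\,\big(\kappa(\vec p;y)\wedge\phi(\vec x;y)\big).
\]
Suppose that $\vec p\in\adom$ and $b\in[\kappa(\vec p)]$. By (ii), the replacement
has the same truth value as $\phi(\vec x;b)$ for all $\vec x\in\adom$. Hence
$\theta_\kappa(\vec p)$ holds if and only if $\theta(b)$ does. By (i), every
$b\in M$ lies in some such instance. So $\exists y\,\theta$ is equivalent to
\[
\bigvee_{\kappa\in\K}\ \exists\vec p\in\adom\
\Big(\big(\exists y\,\kappa(\vec p;y)\big)\wedge\theta_\kappa(\vec p)\Big).
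\]
Here each $\exists y$ that we introduced is applied to a constraint, so
Lemma~\ref{lem:constraint} makes the whole formula \RQ. \qed

\section{Approximate fitting in polynomial time}\label{sec:approx}

\begin{takeaway}
The same pieces list all realizable labellings of a sample, so the best one can be
found by inspection.
\end{takeaway}

In this section only, we make the standing computational assumptions of \cite{BM}.
Input samples are built from \emph{effective constants}, which are elements of $M$
given by finite encodings. Moreover, $\M$ has \emph{fixed-formula tractable
evaluation}: each fixed $L$-formula can be evaluated on effective constants in
polynomial time. A fixed \RQ{} formula can then be evaluated in polynomial time too,
with one loop for each restricted quantifier.

\begin{theorem}[{\cite[Theorem~1]{BM}}]\label{thm:approx}
If $\M$ has \RQ{} fitting, then the approximate fitting problem for each formula
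$\phi(\vec x;\vec y)$ is decidable in polynomial time.
\end{theorem}

\begin{proof}
Let $V$ consist of one $|\vec x|$-ary symbol $T$, and fix $\K$ from
Proposition~\ref{prop:cover} for $\Delta=\{\phi\}$, with $\vec z$ empty. Given a
sample $(\vec s_1,t_1),\dots,(\vec s_n,t_n)$, interpret $T$ as
$\{\vec s_1,\dots,\vec s_n\}$. Go through the polynomially many pairs $\kappa\in\K$
and $\vec p\in\adom$. Whenever $\exists\vec y\,\kappa(\vec p;\vec y)$ holds, compute
the truth values $e_i\in\{0,1\}$ of
\[
\exists\vec y\,\big(\kappa(\vec p;\vec y)\wedge\phi(\vec s_i;\vec y)\big),
\qquad i\in[1..n].
\]
By Lemma~\ref{lem:constraint}, all these tests evaluate fixed \RQ{} formulas. By (i)
and (ii), the vectors $(e_1,\dots,e_n)$ obtained are exactly the labellings of
$\vec s_1,\dots,\vec s_n$ by concepts of $\phi$. Accept if one of them satisfies
$\sum_i|e_i-t_i|\leq\epsilon$.
\end{proof}

\section{Discussion}\label{sec:discussion}

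Table~\ref{tab:compare} lists the tools behind each step. The main saving is in the
second row. Of the ingredients in the combinatorial proof of UDTFS \cite{EK}, only
the pigeonhole argument remains. Active domains with fewer than two elements, which
\cite{BM} treats separately, need no special care here.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{0.2\textwidth}|p{0.39\textwidth}|p{0.29\textwidth}|}
\hline
\textbf{Step} & \textbf{In \cite{BM}} & \textbf{Here}\\
\hline
Finite VC dimension &
Reduction to one variable \cite{She}, VC duality, indiscernibles in another model,
an $AC^0$ lower bound \cite{FSS} &
Facts~\ref{fact:ramsey} and~\ref{fact:orders}\\
\hline
Describing labellings & UDTFS \cite{CS} &
Cores (Lemma~\ref{lem:core}, iterated in Proposition~\ref{prop:cover})\\
\hline
Approximate fitting & Sauer--Shelah lemma and incremental enumeration &
Proposition~\ref{prop:cover} again\\
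\hline
\end{tabular}
\caption{The tools used by the two proofs.}\label{tab:compare}
\end{table}

Our argument does not reprove UDTFS. That theorem needs no fitting hypothesis and
defines each labelling by an $L$-formula, while our definitions use \eqref{hyp} and
contain restricted quantifiers. The collapse theorem permits such quantifiers, and
this is why a shorter proof is possible.

We have not tried to optimize the algorithm. A constraint in $\K_0$ takes
$\sum_{d\leq d_0}d2^d$ tuples from the active domain, so the degree of the
polynomial in Theorem~\ref{thm:approx} is large. The enumeration in \cite{BM} makes
only $O(n^{d+1})$ calls to exact fitting for a formula of VC dimension $d$. It can be
combined directly with Lemma~\ref{lem:vc} when running time matters.

\end{document}
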